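\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\def\res{\mathop{\rm res}\limits}
\begin{document}

\title[A double residue formula for WDVV solutions]{A double residue formula for the logarithmically deformed Landau-Ginzburg solutions of the WDVV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Frobenius manifolds, WDVV equations, water-bag reductions}
\subjclass{53D45, 37K10}

\begin{abstract}
Ferguson and Strachan showed that a polynomial superpotential with added logarithmic terms still produces a solution of the WDVV equations, and that this solution is quadratic in the coefficients of the logarithms. A short proof of their theorem is given: the prepotential is written down as a double residue and differentiated three times. Nothing beyond Cauchy's integral formula is needed, not even the undeformed case. The same formula gives the prepotential of a rational superpotential with poles of any order, with or without logarithms.
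\end{abstract}

\maketitle

\section{Introduction}

A standard source of Frobenius manifolds is the Landau-Ginzburg construction \cite{DVV, dubrovin, krichever}. It attaches to a family of functions $\lambda(p)$ two symmetric tensors on the parameter space,
\begin{eqnarray}
\eta(X,Y) & = & -\sum \res_{d\lambda=0} \frac{X\lambda \; Y\lambda}{\lambda'}\,dp\,, \label{metric}\\
c(X,Y,Z) & = & -\sum \res_{d\lambda=0} \frac{X\lambda \; Y\lambda\; Z\lambda}{\lambda'}\,dp\,, \label{tensor}
\end{eqnarray}
where vector fields act at fixed $p$ and $\lambda'=\partial\lambda/\partial p\,.$ For the polynomials
\[
\lambda_+(p) = p^{N+1} + s_1 p^{N-1} + \ldots + s_N
\]
the metric $\eta$ is flat, and in flat coordinates $c$ consists of the third derivatives $F_{abc}$ of a function $F\,,$ the prepotential of the orbit space $\mathbb{C}^N/A_N\,.$ The product defined by $\eta(X\circ Y,Z)=c(X,Y,Z)$ is associative, which is to say that $F$ obeys the Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations
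\[
F_{abe}\,\eta^{ef}F_{fcd} = F_{dbe}\,\eta^{ef}F_{fca}\,.
\]

Ferguson and Strachan \cite{FS} proved that one still obtains a solution from
\begin{equation}
\lambda(p) = \lambda_+(p) + \sum_{i=1}^M k_i \log(p-b_i)\,, \label{waterbag}
\end{equation}
a generalisation of the water-bag reductions of the dispersionless KP hierarchy \cite{BK, GT}. They also found its shape,
\begin{equation}
F = F^{(0)}(t) + \sum_i k_i\, F^{(1)}(t,b_i) + \sum_{i\neq j} k_i k_j\, F^{(2)}(b_i,b_j)\,, \label{F}
\end{equation}
with $F^{(0)}$ the $A_N$ prepotential, $F^{(1)}$ a polynomial and $F^{(2)}$ an explicit logarithmic term. Their proof passes to canonical coordinates, shows that the metric is flat and Egoroff, and deduces from the general theory of such metrics that $F$ exists. The form (\ref{F}) then comes from evaluating four families of components of $c$ and counting their degrees. Water-bag solutions were also obtained from the associated hydrodynamic systems by Chang \cite{chang} and Pavlov \cite{pavlov}, and Fedorov \cite{fedorov} has constructed Frobenius structures on spaces of abelian integrals in any genus.

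The proof in this paper starts from the last term of (\ref{F}), which is
\[
\frac14\sum_{i\neq j} k_ik_j\,(b_i-b_j)^2\log(b_i-b_j)\,,
\]
a familiar expression in the theory of $\vee$-systems \cite{CV}. Since $k_i$ is the residue of $d\lambda$ at $b_i\,,$ this has the form of a double residue of $(p-q)^2\log(p-q)$ against $d\lambda(p)\,d\lambda(q)\,.$ We show that the {\sl whole} prepotential is such a double residue, once $p=\infty$ is admitted as a further singular point and $p$ is expressed near each singular point in a suitable local parameter. The three terms of (\ref{F}) correspond to the three kinds of pairs of singular points. One identity, Lemma \ref{key}, therefore gives the existence of $F\,,$ its shape and its degrees together. Canonical coordinates, the Egoroff property and the individual components of $c$ do not appear, and the $A_N$ case is proved rather than assumed.

Several ingredients come from earlier work:
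\begin{itemize}
\item[(i)] the description of the algebra as a quotient ring and of flat coordinates by inverse series is classical \cite{DVV, dubrovin, AK}, and the coordinates used below are those of \cite{FS};
\item[(ii)] double contour integrals of logarithmic type occur as potentials of infinite-dimensional Frobenius manifolds \cite{CDM, raimondo, MWZ}. In particular, the strategy of checking such an integral by differentiating it three times is that of Carlet, Dubrovin and Mertens \cite{CDM};
\item[(iii)] other formulae for prepotentials on Hurwitz spaces are given in \cite{dubrovin, krichever, rejeb}, and pole-by-pole decompositions for rational superpotentials in \cite{PS, PvG}.
\end{itemize}
What is added here is the observation that the double integral works in finite dimensions with {\sl truncated} inverse series. These are affine in the flat coordinates, so the differentiation is immediate.

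The proof occupies Sections \ref{setup} and \ref{main}. The remaining sections contain applications.

\section{The generalised water-bag superpotential}\label{setup}

Fix $N\geq 1\,,$ $M\geq 0$ and non-zero constants $k_1\,,\ldots\,,k_M\,.$ Let $\mathcal{M}$ be the space of functions (\ref{waterbag}) with distinct $b_i\,.$ The branches of the logarithms do not affect (\ref{metric}) or (\ref{tensor}).

Solving $\lambda_+(p)=w^{N+1}$ near infinity gives $p=z(w)+O(w^{-N-1})\,,$ where
\[
z(w) = w + \frac{1}{N+1}\left( \frac{t^N}{w} + \frac{t^{N-1}}{w^2} + \ldots + \frac{t^1}{w^N}\right)\,.
\]
On comparing coefficients one sees that $t^{N+1-j}+s_j$ is a polynomial in $s_1\,,\ldots\,,s_{j-1}\,,$ so $(t,b)$ are coordinates on $\mathcal{M}\,.$ A vector field will be called {\sl constant} if its components in these coordinates are constant.

Put $b_0=\infty\,.$ Near each singular point $b_0\,,\ldots\,,b_M$ we introduce a local parameter $w\,,$ by $p=z_i(w)\,,$ and a one-form $\omega\,,$ as follows:
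\[
\begin{array}{lll}
z_0(w)=z(w)\,, & \omega = d(w^{N+1}) & \text{near } w=\infty\,,\\[1mm]
z_i(w)=b_i+w\,,\quad & \omega = k_i\,dw/w\quad & \text{near } w=0\,,\quad i\geq 1\,.
\end{array}
\]
Every $z_i(w)$ is an affine function of $(t,b)\,.$ Since $\lambda_+'=O(p^N)\,,$ truncating the inverse series changes $\lambda_+$ only by $O(1/w)\,.$ Hence, for suitable branches,
\begin{equation}
\begin{array}{l}
\lambda(z_0(w)) = w^{N+1} + \left(\sum k_j\right)\log w + O(1/w)\,,\\[1mm]
\lambda(z_i(w)) = k_i\log w + O(1)\,,\qquad i\geq 1\,,
\end{array}
\label{normal}
\end{equation}
with remainders holomorphic in $w$ and in the coordinates.

Let $D$ be a union of small disjoint closed discs about $b_0\,,\ldots\,,b_M$ in the Riemann sphere, and let $\Gamma$ be its oriented boundary. The factor $1/2\pi{\rm i}$ is included in the symbol $\oint\,,$ so that $\oint_\Gamma$ is the sum of the residues in $D\,.$ Call a function {\sl regular} if it is holomorphic on $D$ and vanishes at $\infty\,.$ Then
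\begin{equation}
\oint_\Gamma fg\,dp=0\qquad\text{whenever $f$ and $g$ are regular.} \label{isotropic}
\end{equation}

\begin{lem}\label{regular}
For a constant vector field $X$ define $v$ on $D$ by $v(z_i(w))=Xz_i(w)\,.$ Then the functions
\[
v\,,\qquad 1/\lambda'\,,\qquad h=X\lambda+v\lambda'\,,\qquad \lambda'-\omega/dp
\]
are regular.
\end{lem}

\begin{proof}
The function $v$ is $O(1/w)$ near $\infty$ and equals $Xb_i$ near $b_i\,,$ while $\lambda'$ has a pole at every singular point. By the chain rule $h(z_i(w))=X[\lambda(z_i(w))]\,,$ and $X$ annihilates everything in (\ref{normal}) except the remainders. For the last function, differentiate (\ref{normal}) with respect to $p\,.$
\end{proof}

\section{Solutions of the WDVV equations from a double residue}\label{main}

We deal first with the multiplication.

\begin{lem}\label{algebra}
There is a commutative, associative product on $T\mathcal{M}\,,$ with unity $\partial/\partial s_N=-\partial/\partial t^1\,,$ such that $c(X,Y,Z)=\eta(X\circ Y,Z)\,.$ It is semi-simple at a generic point.
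\end{lem}

\begin{proof}
Let $B=\prod_{i=1}^M(p-b_i)\,.$ The polynomial $\nu=B\lambda'$ has degree $N+M$ and is coprime to $B\,.$ The derivatives $\partial_{s_j}\lambda=p^{N-j}$ and $\partial_{b_i}\lambda=-k_i/(p-b_i)$ form a basis of $\{g/B:\deg g<N+M\}\,.$ So $X\mapsto X\lambda$ identifies each tangent space with the algebra $\mathbb{C}[p]/(\nu)\,,$ and this defines $\circ\,.$ The residues in (\ref{metric}) and (\ref{tensor}) depend only on the numerators modulo $\nu\,,$ whence $c(X,Y,Z)=\eta(X\circ Y,Z)\,.$

The algebra is semi-simple when the zeros of $\lambda'$ are simple. This holds generically, because an arbitrary constant can be added to $\lambda'\,$: vary $s_{N-1}$ or, if $N=1\,,$ translate $p$ and all the $b_i$ together.
\end{proof}

The next lemma is the heart of the argument.

\begin{lem}\label{key}
With $X$ and $v$ as in Lemma \ref{regular},
\[
\eta(X,X)=\oint_\Gamma v^2\,\omega\,,\qquad
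c(X,X,X)=\frac12\oint_\Gamma\oint_\Gamma \frac{\left(v(p)-v(q)\right)^3}{p-q}\,\omega(p)\,\omega(q)\,.
\]
\end{lem}

\begin{proof}
By the residue theorem, $-\sum\res_{d\lambda=0}$ may be replaced by $\oint_\Gamma$ in (\ref{metric}) and (\ref{tensor}). Substitute $X\lambda=h-v\lambda'$ and use (\ref{isotropic}) to discard products of regular functions:
\begin{eqnarray}
\eta(X,X) & = & \oint_\Gamma v^2\lambda'\,dp \;=\; \oint_\Gamma v^2\,\omega\,,\nonumber\\
c(X,X,X) & = & \oint_\Gamma \left(3v^2h\lambda'-v^3\lambda'^{\,2}\right)dp\,. \label{single}
\end{eqnarray}

Denote the double integral by $I$ and its kernel by $K(p,q)=(v(p)-v(q))^3/(p-q)\,.$ The kernel has no pole at $p=q\,,$ so it is regular in each variable. By (\ref{isotropic}) both factors $\omega$ may therefore be replaced by $\lambda'dp\,,$ $\lambda'dq\,.$ We may also move $q$ to the boundary $\gamma$ of slightly smaller discs. Thus
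\[
I=\oint_\Gamma\oint_\gamma \frac{v(p)^3-3v(p)^2v(q)+3v(p)v(q)^2-v(q)^3}{p-q}\,\lambda'(p)\lambda'(q)\,dq\,dp\,.
\]
Suppose that $f=r+g\,,$ where $r$ is rational with poles only at the singular points and $g$ is regular. For $p\in\Gamma$ and $q\in\gamma$ Cauchy's formula gives
\[
\oint_\gamma\frac{f(q)}{p-q}\,dq=r(p)\,,\qquad \oint_\Gamma\frac{f(p)}{p-q}\,dp=g(q)\,.
\]
This applies to $f=\lambda'\,,$ with $g=0\,,$ and to $f=v\lambda'\,,$ with $r=-X\lambda$ and $g=h\,.$ Integrate the first two terms of $I$ over $q$ and the last two over $p\,.$ The result is
\[
I=\oint_\Gamma\left(v^3\lambda'^{\,2}+3v^2\lambda'\,X\lambda+3v^2\lambda'\,h-0\right)dp
=\oint_\Gamma\left(6v^2h\lambda'-2v^3\lambda'^{\,2}\right)dp\,,
\]
which is twice (\ref{single}).
\end{proof}

Now define
\begin{eqnarray*}
F^{(0)}(t) & = & \frac14\res_{w=\infty}\,\res_{u=\infty}\,(z(w)-z(u))^2\log\frac{z(w)-z(u)}{w-u}\;d(u^{N+1})\,d(w^{N+1})\,,\\
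F^{(1)}(t,b) & = & \frac12\res_{w=\infty}\,(z(w)-b)^2\log\frac{z(w)-b}{w}\;d(w^{N+1})\,,\\
F^{(2)}(b_i,b_j) & = & \frac18\,(b_i-b_j)^2\log(b_i-b_j)^2\,.
\end{eqnarray*}
In the first two lines the argument of the logarithm is a polynomial in $1/w$ and $1/u$ with constant term $1\,,$ and the logarithm is expanded as a power series in these variables. The lemmas combine to give the theorem of \cite{FS}, with all three functions explicit.

\begin{thm}\label{theorem}
Let $\lambda$ be given by (\ref{waterbag}) and $F$ by (\ref{F}).
\begin{itemize}
\item[(i)] The metric (\ref{metric}) is non-degenerate and flat:
\[
\eta=-\frac{1}{N+1}\sum_{\alpha=1}^N dt^\alpha\,dt^{N+1-\alpha}+\sum_{i=1}^M k_i\,db_i^2\,.
\]
\item[(ii)] In the coordinates $(t,b)$ the components of (\ref{tensor}) are the third derivatives of $F\,,$ and $F$ solves the WDVV equations. The corresponding algebra is commutative, associative, unital, compatible with $\eta$ and generically semi-simple.
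\item[(iii)] $F^{(0)}$ is the $A_N$ prepotential. If $\deg t^\alpha=N+2-\alpha$ and $\deg b_i=1\,,$ then $F^{(0)}$ and $F^{(1)}$ are homogeneous polynomials of degrees $2N+4$ and $N+3\,,$ and $F^{(2)}$ has degree $2$ modulo quadratic terms. So, modulo such terms, $F$ has degree $2N+4$ when $\deg k_i=N+1\,.$
\item[(iv)] The structure functions of the algebra are at most linear in the $k_i\,.$
\end{itemize}
\end{thm}

\begin{proof}
(i) Lemma \ref{key} reads $\eta(X,X)=\res_{w=\infty}(Xz)^2\,d(w^{N+1})+\sum k_i(Xb_i)^2\,,$ which is the stated formula.

(ii) If $y$ is an affine function of the coordinates and $\ell$ does not depend on them, then for constant $X$
\begin{equation}
X^3\left[\frac12\,y^2\log\frac{y}{\ell}\right]=\frac{(Xy)^3}{y}\,. \label{third}
\end{equation}
For $y=z_i(w)-z_j(u)$ the right-hand side is $K(z_i(w),z_j(u))\,.$ Write $I=\sum_{i,j=0}^M I_{ij}\,,$ where $I_{ij}=I_{ji}$ is the double residue of $K\,\omega(p)\,\omega(q)$ at $(b_i,b_j)\,.$ For $i\geq1$ a residue against $\omega$ at $b_i$ is $k_i$ times the value there. So (\ref{third}) gives, for distinct $i,j\geq 1\,,$
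\[
\tfrac12 I_{00}=X^3F^{(0)}\,,\qquad I_{0i}=k_i\,X^3F^{(1)}(t,b_i)\,,\qquad \tfrac12 I_{ij}=k_ik_j\,X^3F^{(2)}(b_i,b_j)\,,
\]
and $I_{ii}=0$ because $v$ is constant near $b_i\,.$ Adding these, $c(X,X,X)=\frac12 I=X^3F\,.$ A symmetric tensor is determined by its cubic form, so $c_{abc}=F_{abc}\,.$ The rest is Lemma \ref{algebra}.

(iii) The first claim is the case $M=0$ of (ii). The series defining $F^{(0)}$ and $F^{(1)}$ have polynomial coefficients. If $w$ and $u$ are given degree $1$ then $z$ has degree $1\,,$ so the residues have degrees $2+2(N+1)$ and $2+(N+1)\,.$ The claim about $F^{(2)}$ is clear.

(iv) By (i), the structure functions are constant multiples of second derivatives of $\partial F/\partial t^\alpha$ and of $k_i^{-1}\partial F/\partial b_i\,.$ By (\ref{F}) these are at most linear in the parameters.
\end{proof}

\begin{cor}
The prepotential is polynomial in the flat coordinates if and only if $M\leq 1\,.$
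\end{cor}

\begin{proof}
For $M\leq1$ the last sum in (\ref{F}) is empty. For $M\geq 2$ one has $\partial_{b_1}^2\partial_{b_2}F=k_1k_2/(b_2-b_1)\,.$
\end{proof}

\begin{example} $N=2\,,M=1\,.$ For $\lambda=p^3+s_1p+s_2+k\log(p-b)$ one has $z(w)=w-s_1/(3w)-s_2/(3w^2)\,.$ Up to quadratic terms the residues give
\[
F=-\frac16\,s_1s_2^2+\frac1{216}\,s_1^4+k\left(\frac12\,s_2b^2+\frac16\,s_1^2b+\frac16\,s_1b^3+\frac1{20}\,b^5\right)\,.
\]
This agrees with the example in \cite{FS}, which is printed with the opposite overall sign.
\end{example}

\begin{example} $N=0\,.$ Here $\lambda_+=p\,,$ $z(w)=w$ and there are no coordinates $t\,.$ The function $1/\lambda'$ no longer vanishes at $\infty\,,$ but $h/\lambda'$ is regular, and Lemma \ref{key} needs only this. In Lemma \ref{algebra} the unity becomes $\sum\partial/\partial b_i\,,$ which sends $\lambda$ to $1-\lambda'\,,$ and the zeros of $\lambda'$ are made simple by rescaling $p$ and the $b_i\,.$ The solution is
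\[
F=\frac16\sum_i k_ib_i^3+\frac18\sum_{i\neq j}k_ik_j(b_i-b_j)^2\log(b_i-b_j)^2\,.
\]
\end{example}

\section{Algebraic Properties}

The coefficients of the prepotential can be read off from
\[
\frac12(1-S)^2\log(1-S)=-\frac12\,S+\frac34\,S^2-\sum_{m\geq3}\frac{(m-3)!}{m!}\,S^m\,.
\]
Put $x=1/w$ and $y=1/u\,,$ and write $[\,\cdot\,]$ for extraction of a coefficient. Up to quadratic terms,
\[
F^{(1)}=(N+1)\sum_{m\geq3}\frac{(m-3)!}{m!}\,[x^{N+3}]\left(bx-\frac{1}{N+1}\sum_\alpha t^\alpha x^{N+2-\alpha}\right)^m\,.
\]
For $F^{(0)}$ one has
\[
\frac{z(w)-z(u)}{w-u}=1-\frac{xy}{N+1}\sum_\alpha t^\alpha\chi_{N-\alpha}\,,\qquad \chi_n=x^n+x^{n-1}y+\ldots+y^n\,.
\]
Now $\chi_n$ is the character of the $(n+1)$-dimensional irreducible representation $\rho_n$ of $\mathfrak{sl}_2\,.$ If $\chi$ is a product of such characters, of total degree $2n\,,$ the multiplicity of the trivial representation in it is $-\frac12[x^{n+1}y^{n+1}](x-y)^2\chi\,.$ Since $(w-u)^2=(x-y)^2/(xy)^2\,,$ it follows that
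\[
F^{(0)}=\sum_{m\geq3}\frac{(m-3)!}{m!\,(N+1)^{m-2}}\sum
\dim\left[\rho_{N-\alpha_1}\otimes\cdots\otimes\rho_{N-\alpha_m}\right]^{\mathfrak{sl}_2}\,t^{\alpha_1}\cdots t^{\alpha_m}\,,
\]
the inner sum being over all $(\alpha_1,\ldots,\alpha_m)$ for which the monomial has degree $2N+4\,.$ Up to an overall factor, this is the formula of Pandharipande, Pixton and Zvonkine \cite{PPZ} for the genus zero $r$-spin correlators, with $r=N+1\,.$

\section{Further Results}

Two extensions of the theorem are given in \cite{FS}. Both follow from the argument above.

\subsection{Rational superpotentials}

Consider
\begin{equation}
\lambda(p)=\lambda_+(p)+\sum_{i=1}^M\left\{\sum_{l=1}^{L_i}\frac{a_{i,l}}{(p-b_i)^l}+k_i\log(p-b_i)\right\}\,, \label{rational}
\end{equation}
with $N\geq1$ and distinct $b_i\,.$ We require $a_{i,L_i}\neq0$ if $L_i>0\,,$ and $k_i\neq0$ if $L_i=0\,.$ A singular point may thus carry a pole, a logarithm, or both.

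If $L_i=0\,,$ keep $z_i(w)=b_i+w\,.$ If $L_i>0\,,$ set the inner sum equal to $w^{-L_i}\,,$ choose a solution $p$ near $b_i\,,$ and truncate its Taylor series to
\[
z_i(w)=b_i+x_{i,1}w+\ldots+x_{i,L_i}w^{L_i}\,,\qquad x_{i,1}\neq0\,.
\]
The truncation changes the inner sum only by $O(1)\,.$ That sum is therefore recovered as the principal part of $w^{-L_i}\,,$ regarded as a function of $p=z_i(w)\,,$ and so $(t,b,x)$ are local coordinates. Put $\omega_i(w)=d(w^{-L_i})+k_i\,dw/w\,.$

\begin{prop}
For the functions (\ref{rational}), the formulae (\ref{metric}) and (\ref{tensor}) define a generically semi-simple solution of the WDVV equations, with flat coordinates $(t,b,x)$ and prepotential
\begin{eqnarray*}
F & = & F^{(0)}(t)+\sum_{i=1}^M\res_{w=0}F^{(1)}(t,z_i(w))\,\omega_i(w)\\
&& +\,\frac14\sum_{i,j=1}^M\res_{w=0}\,\res_{u=0}\,(z_i(w)-z_j(u))^2\log\frac{z_i(w)-z_j(u)}{\ell_{ij}}\;\omega_j(u)\,\omega_i(w)\,,
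\end{eqnarray*}
where $\ell_{ii}=w-u$ and $\ell_{ij}=1$ for $i\neq j\,.$
\end{prop}

\begin{proof}
Lemma \ref{algebra} holds with $B=\prod(p-b_i)^{L_i+1}$ and with $\dim\mathcal{M}=N+\deg B$ in place of $N+M\,.$ The second line of (\ref{normal}) becomes
\[
\lambda(z_i(w))=w^{-L_i}+k_i\log w+O(1)\,,
\]
and $Xz_i(w)$ is a polynomial in $w\,.$ So Lemma \ref{regular} holds with $\omega=\omega_i$ near $b_i\,,$ and Lemma \ref{key} follows as before. Writing $x_{i,0}=b_i\,,$ the contribution of $b_i$ to the metric is
\[
k_i\,db_i^2-L_i\sum_{l=0}^{L_i}dx_{i,l}\,dx_{i,L_i-l}\,,
\]
which is constant and non-degenerate. The arguments of the logarithms in the last line of $F$ are holomorphic and non-zero at $w=u=0\,.$ Applying (\ref{third}) to each term gives $X^3F=\frac12\sum I_{ij}=c(X,X,X)\,.$
\end{proof}

\begin{example}
For $\lambda=p^2+s_1+a/(p-b)+k\log(p-b)$ one has $z_1(w)=b+aw\,,$ and up to quadratic terms
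\[
F=-\frac1{12}\,s_1^3-a\left(s_1b+\frac13\,b^3\right)+k\left(\frac12\,s_1b^2+\frac1{12}\,b^4\right)-\frac12\,a^2\log a\,.
\]
Again this matches \cite{FS} apart from the overall sign.
\end{example}

\subsection{Even superpotentials}

The $B_n$-type solutions are obtained by restriction, an idea due to Zuber \cite{zuber} and used in \cite{FS}.

\begin{prop}
For the functions
\[
\lambda(p)=p^{2n+2}+s_1p^{2n}+s_3p^{2n-2}+\ldots+s_{2n+1}+\sum_{i=1}^m k_i\log(p^2-b_i^2)\,,
\]
with the $b_i^2$ distinct and non-zero, the formulae (\ref{metric}) and (\ref{tensor}) define a solution of the WDVV equations. It is the restriction of (\ref{F}), and so has the degrees stated in Theorem \ref{theorem}.
\end{prop}

\begin{proof}
Take $N=2n+1\,,$ $M=2m$ and $k_{i+m}=k_i\,.$ The substitution $p\mapsto-p$ induces an involution of $\mathcal{M}$ which preserves $\eta$ and $c\,.$ It sends $z(w)$ to $-z(-w)$ and exchanges $b_i$ with $-b_{i+m}\,,$ so it is linear in the flat coordinates. Its fixed locus is the given family. The two eigenspaces of the involution are orthogonal, so $\eta$ is non-degenerate on this locus, and the product of two invariant vectors is invariant. The restriction of $F$ therefore solves the WDVV equations.
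\end{proof}

\section{Open problems}

\begin{itemize}
\item The proof uses the Cauchy kernel of the sphere and the differential $dp\,.$ Which function replaces $(p-q)^2\log(p-q)$ for other primary differentials, or in higher genus? For $dp/p$ the results of \cite{CDM, pavlov} suggest a trilogarithm.
\item Do the polynomial prepotentials of the exceptional Coxeter groups have a similar residue formula? One might then look for their logarithmic deformations, asked for in \cite{FS}, by adding further singular points.
\end{itemize}

\end{document}
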